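\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem*{Nonumthm}{Theorem}
\newtheorem*{Nonumcor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title[A short proof for a Diophantine problem]
{A short proof for the Diophantine problem with one prime,
two squares of primes and $s$ powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with fewer powers of two, of the theorem of
Languasco and Settimi on approximating real numbers by
$\lambda_1p_1+\lambda_2p_2^2+\lambda_3p_3^2+\mu_12^{m_1}+\dots+\mu_s2^{m_s}$.
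It needs neither zero-density estimates nor machine computation.
\end{abstract}
\maketitle

\section{Introduction}

Our subject is the inequality
\begin{equation}\label{main}
|\lambda_1p_1+\lambda_2p_2^2+\lambda_3p_3^2
+\mu_12^{m_1}+\dots+\mu_s2^{m_s}+\varpi|<\eta,
\end{equation}
to be solved in primes $p_1,p_2,p_3$ and positive integers $m_1,\dots,m_s$.

Questions of this kind descend from Linnik's theorem on sums of two primes
and boundedly many powers of two. Gallagher \cite{Ga} simplified its proof.
Heath-Brown--Puchta \cite{HP} and Pintz--Ruzsa \cite{PR} brought in
exponential moments of the sum over powers of two; for recent progress see
Johnston--Trudgian \cite{JT} and H.~Li--Z.~Liu \cite{LiLiu}. Squares of
primes were treated by J.~Liu--M.-C.~Liu--Zhan \cite{LLZ}, J.~Liu--L\"u
\cite{LiuLu}, Zhao \cite{Zh} and Hathi \cite{Ha}, among others.

The version with real coefficients and two primes is due to Parsell
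\cite{Pa} and was sharpened by Languasco--Zaccagnini \cite{LZ}. Inequality
\eqref{main} was solved by W.P.~Li--Wang \cite{LW} and then, with a far
smaller $s$, by Languasco--Settimi \cite{LS}. (There is also a later paper
by H.~Liu \cite{HLiu}, which we have not been able to consult.) For a nonzero
integer $n$ put
\[
f(n)=\prod_{p\mid n,\ p>2}\Bigl(1+\frac1p\Bigr).
\]

\begin{Nonumthm}
Let $\lambda_1<0<\lambda_2,\lambda_3$, with $\lambda_2/\lambda_3$
irrational. Let $\mu_1,\dots,\mu_s$ be nonzero reals such that
$\lambda_j/\mu_j=a_j/q_j$ is a fraction in lowest terms for $j=1,2,3$.
Let $0<\eta<\min_j|\lambda_j/a_j|$ and
\[
H=\eta^{-1}\bigl(|\lambda_1|f(q_1)\bigr)^{1/2}
\bigl(|\lambda_2|f(q_2)\bigr)^{1/4}\bigl(|\lambda_3|f(q_3)\bigr)^{1/4}.
\]
If $s\ge110+6\log H$, then \eqref{main} has infinitely many solutions for
each real $\varpi$.
\end{Nonumthm}

Note that $H>1$. The Theorem of \cite{LS} reaches the same conclusion, under
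the same hypotheses on the coefficients, when $s$ is at least
\[
s_0=3+\Bigl\lceil
\frac{\log\bigl(4C(q_1,q_2,q_3,\epsilon)
(|\lambda_1|+|\lambda_2|+|\lambda_3|)\bigr)
-\log\bigl((3-2\sqrt2-\epsilon)\eta\bigr)}{-\log(0.8844472132)}\Bigr\rceil .
\]
The definition of $C(q_1,q_2,q_3,\epsilon)$ in \cite{LS} shows that it
exceeds
\[
(10.0219\cdot17646979)^{1/2}f(q_1)^{1/2}f(q_2)^{1/4}f(q_3)^{1/4}.
\]
Moreover $|\lambda_1|+|\lambda_2|+|\lambda_3|\ge
2\sqrt2\,|\lambda_1|^{1/2}|\lambda_2\lambda_3|^{1/4}$. Hence
\begin{equation}\label{compare}
s_0>3+\frac{\log(8.7\cdot10^5H)}{0.123}>114+8\log H,
\end{equation}
and our statement contains theirs for every admissible choice of the
parameters.

We keep the Davenport--Heilbronn framework of \cite{Pa,LS}. The main
simplification is on the minor arc, at the points where the sum $G$ over
powers of two is large. In \cite{LS} only the measure of this set is used,
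and the constant $0.8844472132$ comes from a computer run of the
Pintz--Ruzsa algorithm. We majorize the set by a multiple of $\cosh(t|G|)$,
whose Fourier coefficients are nonnegative. The divisor bound then controls
the mean square of the sum over prime squares on the set
(Lemma~\ref{key}). This gives the better constant $5/6$ by hand.

On the major arc we approximate only the linear sum. The variable replacing
$p_1$ can then be integrated out exactly. This removes both Selberg
integrals of \cite{LS}, and with them Gallagher's lemma, the explicit
formula, the Ingham--Huxley density estimate and the Vinogradov--Korobov
region.

Finally, the constant $5/6$ leaves so much room that crude mean values
suffice. We need neither Rieger's theorem nor sharp sieve constants, and we
can prove directly the bound for four prime squares that \cite{LS} has to
import (Lemma~\ref{four}). Apart from the Prime Number Theorem with its
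classical error term and elementary estimates, we quote only the standard
results in Lemmas~\ref{expsums} and~\ref{sieve}.

The proof also handles the other signs. By \eqref{compare}, the next
statement contains the Corollary of \cite{LS}.

\begin{Nonumcor}
With $114$ in place of $110$, the Theorem holds for any nonzero
$\lambda_1,\lambda_2,\lambda_3$, not all of one sign, with
$\lambda_2/\lambda_3$ irrational.
\end{Nonumcor}

\section{Definitions}

Implied constants may depend on the data in the Theorem and on an
arbitrarily small $\epsilon>0$. We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the
distance from $x$ to $\Z$, and $\tau(n)$, $\omega(n)$ for the numbers of
divisors and of prime divisors of $n$.

Let $u/v$ run through the convergents of $\lambda_2/\lambda_3$, and let
$X=v^2\to\infty$. Put
\[
L=\lfloor\log_2(X/\log X)\rfloor,\qquad N_1=3X/|\lambda_1|,\qquad
N_j=(X/|\lambda_j|)^{1/2}\quad(j=2,3),
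\]
\[
S_1(\alpha)=\sum_{p\le N_1}\log p\ e(\lambda_1p\alpha),\qquad
S_j(\alpha)=\sum_{p\le N_j}\log p\ e(\lambda_jp^2\alpha)\quad(j=2,3),
\]
\[
G(\alpha)=\sum_{m=1}^Le(2^m\alpha),\qquad
g_i(\alpha)=G(\mu_i\alpha)/L\quad(1\le i\le s).
\]
Thus $|g_i|\le1$. Set $F_1=|S_1|^2$, $F_2=|S_2|^4$, $F_3=|S_3|^4$, and expand
\[
|S_j(\alpha)|^2=\sum_{h\in\Z}b_j(h)e(\lambda_jh\alpha)\quad(j=2,3),\qquad
F_j(\alpha)=\sum_{h\in\Z}r_j(h)e(\lambda_jh\alpha)\quad(j=1,2,3).
\]
These coefficients are nonnegative and vanish unless $h\ll X$. We have
\begin{equation}\label{coeff}
\begin{gathered}
b_j(0)\ll X^{1/2}L,\qquad b_j(h)\ll\tau(|h|)L^2\quad(h\ne0),\\
r_1(0)\ll XL,\qquad r_2(0),\,r_3(0)\ll XL^5.
\end{gathered}
\end{equation}
The last bound holds because $x_1^2+x_2^2=x_3^2+x_4^2$ has $O(N^2\log N)$
solutions in positive integers up to $N$.

The kernel $K(\alpha)=(\sin(\pi\eta\alpha)/(\pi\alpha))^2$ has Fourier
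transform $\widehat K(x)=\max(0,\eta-|x|)$, and
\begin{equation}\label{lattice}
\sum_{n\in\Z}\widehat K(\theta n+x)\le\eta
\qquad(|\theta|\ge\eta,\ x\in\R).
\end{equation}
Since $K(\alpha)\ll(1+|\alpha|)^{-2}$, any continuous $F\ge0$ of period $1$
satisfies, for fixed $\theta\ne0$,
\begin{equation}\label{period}
\int_{|\alpha|\ge Y}F(\theta\alpha)K(\alpha)\dx\alpha
\ll\frac1{1+Y}\int_0^1F(\alpha)\dx\alpha\qquad(Y\ge0).
\end{equation}

For measurable $\mathcal B\subseteq\R$ let
\[
I(\mathcal B)=\int_{\mathcal B}S_1S_2S_3\,g_1\dotsm g_s\,
e(\varpi\alpha)K\dx\alpha .
\]
If $\NN(X)$ counts the solutions of \eqref{main} with $p_j\le N_j$ and
$m_i\le L$, then
\begin{equation}\label{count}
0\le I(\R)\ll L^{3-s}\,\NN(X).
\end{equation}
The major, minor and trivial arcs are
\[
\M=\{|\alpha|\le X^{-1/2}\},\qquad
\m=\{X^{-1/2}<|\alpha|\le L^4\},\qquad
\tr=\{|\alpha|>L^4\}.
\]
Their contributions will be compared with
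\[
I_0=\frac{\eta^2N_2N_3}{|\lambda_1|}
=\frac{\eta^2X}{|\lambda_1|\,|\lambda_2\lambda_3|^{1/2}}.
\]

\section{Lemmas}

We begin with the quoted results.

\begin{lem}\label{expsums}
If $(a,k)=1$, $k\ge1$ and $|\alpha-a/k|<k^{-2}$, then
\begin{align}
\sum_{p\le N}\log p\ e(p\alpha)
&\ll\bigl(Nk^{-1/2}+N^{4/5}+(Nk)^{1/2}\bigr)\log^4N,\label{vino}\\
\sum_{p\le N}\log p\ e(p^2\alpha)
&\ll N^{1+\epsilon}\bigl(k^{-1}+N^{-1/2}+kN^{-2}\bigr)^{1/4}.\label{ghosh}
\end{align}
For all integers $a,b$ and $k\ge1$, the Kloosterman sum
$\mathrm{Kl}(a,b;k)=\sum_{xy\equiv1\,(k)}e((ax+by)/k)$ satisfies
\begin{equation}\label{weil}
|\mathrm{Kl}(a,b;k)|\le\tau(k)(a,b,k)^{1/2}k^{1/2}.
\end{equation}
\end{lem}

These are the bounds of Vinogradov \cite[Theorem 3.1]{Va}, Ghosh
\cite[Theorem 2]{Gh} and Weil \cite[Corollary 11.12]{IK}. In what follows
$\ell$ denotes a prime.

\begin{lem}[Selberg's sieve]\label{sieve}
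\emph{(i)} Let $\A$ be a finite set with a subset $\A(\ell)$ for each $\ell$
in a set of primes $\mathcal P$. Let $k$ range over squarefree products of
primes of $\mathcal P$. Suppose that
$|\bigcap_{\ell\mid k}\A(\ell)|=\gamma(k)|\A|+R_k$, where $\gamma$ is
multiplicative and $0\le\gamma(\ell)\le1/2$. Then at most
\[
\frac{|\A|}{J}+\sum_{k<z^2}3^{\omega(k)}|R_k|,\qquad\text{where}\quad
J=\sum_{k<z}\prod_{\ell\mid k}\frac{\gamma(\ell)}{1-\gamma(\ell)},
\]
elements of $\A$ lie in no $\A(\ell)$ with $\ell<z$.

\emph{(ii)} If $\mathcal P$ consists of all primes and $\gamma$ is fixed,
with $\gamma(\ell)=4/\ell+O(\ell^{-2})$, then $1/J\sim24\Pi/\log^4z$ as
$z\to\infty$, where $\Pi=\prod_\ell(1-\gamma(\ell))(1-1/\ell)^{-4}$.

\emph{(iii)} Uniformly in $h\ge1$, at most
$(8+o(1))(h/\varphi(h))N/\log^2N$ primes $p\le N$ have $p+h$ prime.
\end{lem}

See \cite[Theorem 3.2 and Lemma 5.4]{HR} and \cite[Corollary 3.14]{MV}.

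The next two lemmas take the place of the Pintz--Ruzsa algorithm. The first
is a case of a martingale inequality of Pinelis \cite{Pi}. The shift by half
a period in its proof is also used in \cite[\S5]{LiLiu}.

\begin{lem}\label{moment}
For $t\ge0$ we have $\int_0^1\cosh(t|G|)\dx\alpha\le(\cosh t)^L$.
In particular, $\int_0^1|G|^{12}\dx\alpha\ll L^6$.
\end{lem}

\begin{proof}
The function $y\mapsto\cosh(t\sqrt y)$ is a power series with nonnegative
coefficients, so it is convex for $y\ge0$. If $|\zeta|=1$, the two numbers
$|z\pm\zeta|^2$ have mean $|z|^2+1$ and lie between $(|z|-1)^2$ and
$(|z|+1)^2$. Therefore
\[
\cosh(t|z+\zeta|)+\cosh(t|z-\zeta|)
\le\cosh(t|z|+t)+\cosh(t|z|-t)=2\cosh t\,\cosh(t|z|).
\]
Take $\zeta=e(2\alpha)$ and $z=\sum_{m=2}^Le(2^m\alpha)$. The shift
$\alpha\mapsto\alpha+1/4$ fixes $z$ and changes the sign of $\zeta$. Hence
$\int_0^1\cosh(t|G|)\dx\alpha\le\cosh t\int_0^1\cosh(t|z|)\dx\alpha$.
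As $z$ is the sum of length $L-1$ evaluated at $2\alpha$, the first claim
follows by induction. For the second take $t=L^{-1/2}$, and use
$x^{12}\ll\cosh x$ and $\cosh t\le e^{t^2/2}$.
\end{proof}

The following lemma is the key step. Its treatment of the off-diagonal
terms is borrowed from Wooley's work on slim exceptional sets \cite{Wo}.

\begin{lem}\label{key}
Let $E_i=\{\alpha\in\R:|g_i(\alpha)|>5/6\}$. For $1\le i\le s$ and $j=2,3$,
\[
\int_{E_i}|S_j|^2K\dx\alpha\ll X^{1/9+\epsilon}.
\]
\end{lem}

\begin{proof}
Let $e^t=2^{2/3}$ and $W(\alpha)=e^{-tL}\cosh(t|G(\mu_i\alpha)|)$. This is a
power series in $|G(\mu_i\alpha)|^2$ with nonnegative coefficients. So
$W(\alpha)=\sum_{n\in\Z}w_ne(\mu_in\alpha)$ with $w_n\ge0$ and
$\sum w_n=W(0)\le1$. Since $e^{-t}\cosh t=(1+2^{-4/3})/2<2^{-1/2}$,
Lemma~\ref{moment} and \eqref{period} give
$\int_\R WK\dx\alpha\ll2^{-L/2}$. By \eqref{coeff} and \eqref{lattice},
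\begin{align*}
\int_\R|S_j|^2WK\dx\alpha
&=b_j(0)\int_\R WK\dx\alpha
+\sum_nw_n\sum_{h\ne0}b_j(h)\widehat K(\lambda_jh+\mu_in)\\
&\ll X^{1/2}L\,2^{-L/2}+\max_{h\ne0}b_j(h)\ll X^\epsilon .
\end{align*}
On $E_i$ we have $W\ge\frac12e^{-tL/6}\ge\frac12X^{-1/9}$, and the lemma
follows.
\end{proof}

Irrationality enters only through the usual Davenport--Heilbronn argument,
which we give in the form used in \cite{LS}.

\begin{lem}\label{minimum}
On $\m$ we have $\min(|S_2|,|S_3|)\ll X^{7/16+\epsilon}$.
\end{lem}

\begin{proof}
Let $Q=X^{1/4}L^{-3}$. For $j=2,3$, Dirichlet's theorem gives coprime
$n_j,k_j$ with $1\le k_j\le X/Q$ such that
$\delta_j=k_j\lambda_j\alpha-n_j$ satisfies $|\delta_j|<Q/X$. If some
$k_j>Q$, apply \eqref{ghosh}. Suppose instead that $k_2,k_3\le Q$. As
$\alpha\in\m$, we have $0<|n_3|\ll QL^4$, so $n=k_2|n_3|$ is a positive
integer of size $o(v)$. The identity
\[
\lambda_2k_2n_3-\lambda_3k_3n_2=\lambda_3k_3\delta_2-\lambda_2k_2\delta_3
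\]
gives $\|n\lambda_2/\lambda_3\|\ll Q^2/X=o(1/v)$. This contradicts
$\|n\lambda_2/\lambda_3\|\ge\|nu/v\|-n/v^2\ge(1-o(1))/v$.
\end{proof}

It remains to prove a mean value estimate. We first need Romanoff's theorem
\cite{Ro} with an explicit constant, for which the argument of Erd\H os and
Tur\'an is enough.

\begin{lem}\label{roman}
For integers $n$ and $q\ne0$, and for $Y\ge1$,
\[
\sum_{\substack{1\le m\le L\\0<|n-q2^m|\le Y}}f(n-q2^m)
\le(4L+1+\log Y)f(q).
\]
\end{lem}

\begin{proof}
Let $d$ run over odd squarefree numbers, and let $\xi(d)$ be the order of $2$
modulo $d$. We have $f(k)\le f(q)\sum_{d\mid k,\,(d,q)=1}1/d$, and a given $d$
prime to $q$ divides $n-q2^m$ for at most $L/\xi(d)+1$ values of $m$. So it
suffices to show that $\sum_d1/(d\xi(d))\le4$.

Let $x\ge1$. Each $d$ with $\xi(d)\le x$ divides $\prod_{k\le x}(2^k-1)$.
This product has $r\le\sum_{k\le x}(k-1)\le x^2-1$ prime factors greater than
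$3$, and the $i$-th of them is at least $3i+1$. Since
$(1+1/(3i+1))^3\le1+1/i$,
\[
B(x):=\sum_{\xi(d)\le x}\frac1d\le\frac43(r+1)^{1/3}\le\frac43x^{2/3}.
\]
Thus $\sum_d1/(d\xi(d))=\int_1^\infty B(x)x^{-2}\dx x\le4$.
\end{proof}

Sharper forms of the next bound are known; see \cite{LiuLu}, which rests on
the work of Br\"udern--Fouvry \cite{BF}. For our purpose it is enough to
factor the differences of squares and sift a modular hyperbola. Kloosterman
sums then enter as they do in the additive divisor problem.

\begin{lem}\label{four}
For all large $N$ and all integers $h\ne0$, the equation
$p_1^2-p_2^2-p_3^2+p_4^2=h$ has at most $5\cdot10^{11}f(h)N^2/\log^4N$
solutions in primes up to $N$.
\end{lem}

\begin{proof}
We may assume that $|h|\le2N^2$. Let $z=N^{1/9}$. An integer up to $2N^2$ is
a sum of two squares in $O(N^\epsilon)$ ways, so only $O(zN^{1+\epsilon})$
solutions contain a prime below $z$. We discard them. At the cost of a factor
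$4$, and possibly of changing the sign of $h$, we may also assume that
$p_2\le p_1$ and $p_1+p_2\le p_3+p_4$. Put $x=p_1-p_2$, $y=p_1+p_2$ and
$M=p_3+p_4\le2N$. Then $xy-h=M(p_3-p_4)$, so the solution is determined by $M$
and the point $(x,y)$ of
\[
\A_M=\{(x,y):0\le x<M,\ 0<y\le M,\ xy\equiv h\ (\mathrm{mod}\ M)\}.
\]
Furthermore
\begin{equation}\label{poly}
(y^2-x^2)\bigl(M^4-(xy-h)^2\bigr)=16M^2p_1p_2p_3p_4 .
\end{equation}

\smallskip\noindent\textbf{Distribution of $\A_M$.}
Sorting the points by $d=\gcd(x,M)$ and summing over $y$, we find
\[
\Sigma(a,b):=\sum_{(x,y)\in\A_M}e\Bigl(\frac{ax+by}M\Bigr)
=\sum_{d\mid(h,b,M)}d\ \mathrm{Kl}\Bigl(a,\frac{hb}{d^2};\frac Md\Bigr).
\]
In particular $|\A_M|\le M\tau((h,M))$. As
$(hb/d^2,M/d)\le(h,M)(b,M)/d^2$, \eqref{weil} gives
$|\Sigma(a,b)|\le\tau(M)^2(M(h,M)(b,M))^{1/2}$. By symmetry the same holds
with $(a,M)$ in place of $(b,M)$.

Let $(k,M)=1$. On an interval of $M$ integers, the indicator function of a
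class modulo $k$ can be written as $\sum_{a\bmod M}c_ae(ax/M)$. Here
$c_0=1/k+O(1/M)$ and $c_a\ll(M\|ak/M\|)^{-1}$ for $a\not\equiv0$, whence
$\sum_{a\not\equiv0}|c_a|(a,M)\ll M^\epsilon$. Expanding in both $x$ and $y$,
we see that each class of $(\Z/k\Z)^2$ contains
\begin{equation}\label{equi}
|\A_M|/k^2+O\bigl(N^{1/2+\epsilon}(h,M)\bigr)
\end{equation}
points of $\A_M$.

\smallskip\noindent\textbf{The sieve.}
Let $\ell\nmid2M$. Modulo $\ell$, the left side of \eqref{poly} vanishes on
the lines $y=\pm x$ and on the two disjoint curves $xy=h\pm M^2$. The lines
have $2\ell-1$ points in all. Each curve has at least $\ell-1$ points, at most
four of them on the lines. So we may select exactly $4\ell-11$ zeros, and we
let $\A(\ell)$ be the part of $\A_M$ lying above them. By \eqref{poly}, our
solutions avoid $\A(\ell)$ for $\ell<z$.

Put $\gamma(2)=0$, $\gamma(\ell)=(4\ell-11)/\ell^2$ for $\ell>2$, and
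$w(n)=\prod_{\ell\mid n}(1-\gamma(\ell))^{-1}$. Omitting the primes that
divide $2M$ lowers the sum $J$ of Lemma~\ref{sieve} by a factor at most
$w(M)$. By \eqref{equi}, $R_k\ll4^{\omega(k)}kN^{1/2+\epsilon}(h,M)$. Since
$\sum_{M\le2N}(h,M)\le2N\tau(|h|)$, Lemma~\ref{sieve} bounds the total number
of solutions by
\begin{equation}\label{sifted}
4\cdot\frac{(24+o(1))\Pi}{\log^4z}\sum_{M\le2N}|\A_M|w(M)
+O(z^4N^{3/2+\epsilon}).
\end{equation}
The error term is $O(N^{35/18+\epsilon})$.

\smallskip\noindent\textbf{The constant.}
For $\ell>2$ we have $w(\ell)\le1+5/\ell$ and
\[
\frac{1-\gamma(\ell)}{(1-1/\ell)^4}=1+\frac{5\ell^2+4\ell-1}{(\ell-1)^4}
\le1+\frac{14}{(\ell-1)^2}.
\]
Over odd $n\ge3$, the sums of $(n-1)^{-2}$ and $(n^2-1)^{-1}$ are $\pi^2/24$
and $1/4$. Hence $\Pi\le16e^{14\pi^2/24}<5120$, and
\begin{align*}
\sum_{M\le2N}|\A_M|w(M)&\le2N\sum_{d\mid h}w(d)\sum_{n\le2N/d}w(n)\\
&\le4N^2\prod_{\ell\mid h}\Bigl(1+\frac{w(\ell)}{\ell-1}\Bigr)
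\prod_\ell\Bigl(1+\frac{w(\ell)-1}\ell\Bigr)\\
&\le8f(h)N^2\prod_{\ell>2}\Bigl(1+\frac6{\ell^2-1}\Bigr)
\Bigl(1+\frac5{\ell^2}\Bigr)<128f(h)N^2 .
\end{align*}
The lemma follows from \eqref{sifted}, because
$4\cdot24\cdot5120\cdot9^4\cdot128<4.2\cdot10^{11}$.
\end{proof}

In the last lemma we spend a few extra powers of two to make the diagonal
negligible, as Zhao does in \cite{Zh}.

\begin{lem}\label{mean}
Let $C_1=60$ and $C_2=C_3=5\cdot10^{11}$. For $1\le j\le3$ and $4\le i\le s$,
\[
\int_\R F_j\,|g_j|^2|g_i|^{12}K\dx\alpha
\le(5+o(1))\,C_jf(q_j)\,\eta X/|\lambda_j| .
\]
\end{lem}

\begin{proof}
For $h\ne0$ we have $r_j(h)\le C_jf(h)X/|\lambda_j|$. If $j=2,3$ this follows
from Lemma~\ref{four}. If $j=1$ it follows from Lemma~\ref{sieve}(iii), since
$8|h|/\varphi(|h|)\le2\pi^2f(h)$ and $2\pi^2<20$.

Now expand $F_j$. By \eqref{coeff}, \eqref{period} and Lemma~\ref{moment},
the term $h=0$ contributes $O(XL^5\cdot L^{-6})=o(X)$. Write
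$\overline{g_j}\,|g_i|^{12}=\sum_xw_xe(x\alpha)$, a finite sum over real $x$
with $w_x\ge0$ and $\sum w_x=1$. Let $\theta=\lambda_j/a_j$, so that
$\mu_j=\theta q_j$ and $|\theta|>\eta$. The terms $h\ne0$ contribute
\[
\sum_xw_x\sum_{n\in\Z}\widehat K(\theta n+x)\
\frac1L\sum_{\substack{1\le m\le L,\ h\ne0\\a_jh+q_j2^m=n}}r_j(h).
\]
In the inner sum $m$ determines $h$, and $f(h)\le f(n-q_j2^m)$. Apply
Lemma~\ref{roman} with $Y\ll X$. For large $X$ we have $1+\log Y\le L$, so the
inner sum is at most $5LC_jf(q_j)X/|\lambda_j|$. Now use \eqref{lattice}.
\end{proof}

\section{The major arc}\label{majorsec}

Let $T(\alpha)=\int_0^{N_1}e(\lambda_1x\alpha)\dx x$, so that
$T(\alpha)\ll1/|\alpha|$. We claim that $S_1-T\ll XL^{-5}$ on $\M$. For
$|\alpha|\le L^{18}/X$ this follows by partial summation from the Prime Number
Theorem with error $O(x/\log^{23}x)$. On the rest of $\M$, approximate
$\lambda_1\alpha$ by $\pm1/k$, where $k=\lfloor1/|\lambda_1\alpha|\rfloor$.
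Then $X^{1/2}\ll k\ll XL^{-18}$, so $S_1\ll XL^{-5}$ by \eqref{vino}, while
$T\ll XL^{-18}$. This proves the claim.

Termwise integration and \eqref{coeff} give, for $j=2,3$,
\[
\int_\M|S_j|^2\dx\alpha
\ll X^{-1/2}b_j(0)+\sum_{h\ne0}\frac{b_j(h)}{|h|}\ll L^4 .
\]
By Cauchy's inequality, replacing $S_1$ by $T$ therefore changes $I(\M)$ by
$O(X/L)$. We may then extend the integral to $\R$, since H\"older's
inequality, \eqref{coeff} and \eqref{period} give
\[
\int_{\R\setminus\M}|TS_2S_3|K\dx\alpha\ll X^{1/4}(XL^5)^{1/2}=o(X).
\]
Writing $y=\lambda_2p_2^2+\lambda_3p_3^2+\sum_i\mu_i2^{m_i}+\varpi$, we arrive
at
\[
I(\M)=L^{-s}\sum_{m_1,\dots,m_s\le L}\ \sum_{p_2\le N_2,\ p_3\le N_3}
\log p_2\log p_3\int_0^{N_1}\widehat K(y-|\lambda_1|x)\dx x+o(X).
\]
The inner integral lies between $0$ and $\eta^2/|\lambda_1|$, and it equals
$\eta^2/|\lambda_1|$ when $\eta\le y\le3X-\eta$. As
$\sum_i\mu_i2^{m_i}+\varpi\ll X/L$, this condition holds whenever
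$p_2>N_2L^{-1/4}$. The Prime Number Theorem now gives
\begin{equation}\label{major}
I(\M)=(1+o(1))I_0 .
\end{equation}

\section{The trivial arc}

H\"older's inequality, \eqref{coeff} and \eqref{period} with $Y=L^4$ give
\begin{equation}\label{trivial}
I(\tr)\ll L^{-4}\,r_1(0)^{1/2}r_2(0)^{1/4}r_3(0)^{1/4}\ll X/L .
\end{equation}

\section{The minor arc}

By the inequality between the arithmetic and geometric means,
$|g_4\dotsm g_s|$ is at most the average of $|g_4|^{s-3},\dots,|g_s|^{s-3}$.
Hence, for some $i\ge4$,
\[
|I(\m)|\le\int_{\m\cap E_i}|S_1S_2S_3|K\dx\alpha
+\Bigl(\frac56\Bigr)^{s-15}
\int_\R|S_1S_2S_3\,g_1g_2g_3|\,|g_i|^{12}K\dx\alpha .
\]
By Lemma~\ref{minimum}, Cauchy's inequality and Lemma~\ref{key}, the first
integral is
\begin{align*}
&\ll X^{7/16+\epsilon}\Bigl(\int_\R|S_1|^2K\dx\alpha\Bigr)^{1/2}
\Bigl(\int_{E_i}(|S_2|^2+|S_3|^2)K\dx\alpha\Bigr)^{1/2}\\
&\ll X^{7/16+1/2+1/18+2\epsilon}=X^{143/144+2\epsilon}=o(X).
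\end{align*}
To the second we apply H\"older's inequality with exponents $2,4,4$ and
measure $|g_i|^{12}K\dx\alpha$. Since $|g_j|^4\le|g_j|^2$, Lemma~\ref{mean}
bounds it by
\[
(5+o(1))(C_1C_2)^{1/2}\,\eta X\,
\frac{f(q_1)^{1/2}f(q_2)^{1/4}f(q_3)^{1/4}}
{|\lambda_1|^{1/2}|\lambda_2\lambda_3|^{1/4}}
=(5+o(1))(3\cdot10^{13})^{1/2}HI_0 .
\]
For large $X$ we conclude that
\begin{equation}\label{minor}
|I(\m)|\le2.8\cdot10^7\,(5/6)^{s-15}HI_0 .
\end{equation}

\section{Proof of the Theorem}

We have $(6/5)^{95}>3.2\cdot10^7$ and $(6/5)^6>e$. So if $s\ge110+6\log H$,
then \eqref{minor} gives $|I(\m)|\le\frac78I_0$. Together with \eqref{major}
and \eqref{trivial}, this yields $I(\R)\ge(\frac18+o(1))I_0\gg X$. By
\eqref{count}, $\NN(X)\gg XL^{s-3}$ along our sequence of values of $X$, and
the Theorem is proved.

For the Corollary we may negate all the coefficients and $\varpi$ if
necessary, so that $\lambda_1<0$. The only new case is
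$\lambda_2\lambda_3<0$, and the signs were used only at the end of
\S\ref{majorsec}. There we now have
$y=\pm X\bigl((p_2/N_2)^2-(p_3/N_3)^2\bigr)+O(X/L)$, so the Prime Number
Theorem gives $I(\M)=(\frac12+o(1))I_0$. Since $(6/5)^4>2$, four more powers
of two make $|I(\m)|\le\frac7{16}I_0$, and we finish as before.

\end{document}
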